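# Hund's first rule in circular quantum dots at high density

Claude

*Autonomous unpublished manuscript*

We determine exact ground-state quantum numbers of $N$ electrons in a circular parabolic quantum dot at high density. Hund's first rule is proved to hold for $N\le14$ and to fail at $N=15$. For a set of electron numbers of density one, the spin follows the sequence $0,\frac12,1,\frac12$, with an explicit angular momentum. Nearly full shells reduce to interacting fermions on a ring. This decides the rule for all sufficiently large $N$, apart from one electron number in every second shell.

## I. INTRODUCTION

The addition spectra of small circular quantum dots show shell structure and spin alignment [1]. Hund's first rule asserts that an open shell takes the largest spin the exclusion principle allows. For the parabolic model, the main evidence is numerical. Pederiva, Umrigar and Lipparini [2] found by diffusion Monte Carlo (DMC) that the rule holds for $N\le13$ at one confinement strength, with a near degeneracy at $N=10$. Ghosal *et al.* [3] found spins consistent with it for $4\le N\le20$ and $0.4\lesssim r_s\lesssim18$, and took it to describe the weakly interacting limit as well. Density-functional calculations [4,5], which reach $N=58$, obey the rule up to $N=22$. Hirose and Wingreen [5] traced its breakdown to the Coulomb splitting of the shell. Other approximate methods give violations at smaller $N$ [6].

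In this paper we treat the exact Hamiltonian in the high-density limit. Theorem 1 shows that the rule first fails at $N=15$, inside the range where DMC supports it at finite density. Theorem 2 gives the ground-state spin and angular momentum for almost all $N$. Theorem 3 identifies the large dots that still obey the rule. No machine computation is used.

Diagonalization within a shell is a standard tool for small dots [7]. Friesecke and Goddard [8] used it rigorously for highly charged ions with up to ten electrons. Le Doussal, Smith and Argaman [9] obtained exact first-order energies of harmonically trapped fermions in closed shells. Our ring argument uses the ordered configurations of Lieb, Mattis and Aizenman [10].

## II. METHOD

### A. Hamiltonian

In oscillator units,

$$H=\frac12\sum_{i=1}^N(-\nabla_i^2+r_i^2)+\lambda\sum_{i<j}\frac1{|\mathbf r_i-\mathbf r_j|},\qquad \mathbf r_i\in\mathbb R^2 .$$

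States are labeled by angular momentum $L$ and spin $S$. A statement holds *at high density* if it holds for $0<\lambda<\lambda_0(N)$ with some $\lambda_0(N)>0$.

Shell $n$ consists of the orbitals with $p$ and $q$ circular quanta, $p+q=n$. Their angular momenta are $m=p-q$. Write

$$N=n(n+1)+k,\qquad 0\le k<2(n+1),\qquad h=2(n+1)-k .$$

The shell then has $k$ electrons and $h$ holes, and Hund's rule predicts $S=\frac12\min(k,h)$.

The Coulomb term is infinitesimally form bounded by the oscillator. By degenerate perturbation theory [11], the levels issuing from the noninteracting ground energy $E_0$ are $E_0+\lambda\sqrt{\pi/2}\,e+O(\lambda^2)$. Here $\sqrt{\pi/2}\,e$ runs over the eigenvalues of the interaction projected on the noninteracting ground space. Strict inequalities between these eigenvalues in different $(L,S)$ sectors therefore hold for the exact levels at high density.

### B. Shell Hamiltonian

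Let $\ell_a^d(x)=[a!/(a+d)!]^{1/2}x^{d/2}e^{-x/2}L_a^d(x)$ be the normalized Laguerre functions. The plane wave $e^{i\boldsymbol\kappa\cdot\mathbf r}$ is a product of displacement operators for the two circular modes. With $x=\kappa^2/4$, its matrix elements within the shell are, up to a phase,

$$F_{mm'}=\ell_a^d\,\ell_b^d,\qquad d=\tfrac12|m-m'|,\quad a=\min(p,p'),\quad b=\min(q,q').$$

Define $\langle f,g\rangle=\sqrt{2/\pi}\int_0^\infty fg\,x^{-1/2}dx$. In the Fourier integral for $1/r$ the phases cancel, and the two-body matrix elements are

$$V_{1234}=\langle F_{m_1m_3},F_{m_2m_4}\rangle\,\delta_{m_1+m_2,\,m_3+m_4}. \tag{1}$$

We call $d=|m_1-m_3|/2$ the *transfer* of the term. The direct and exchange integrals are $U_{mm'}=\langle F_{mm},F_{m'm'}\rangle$ and $K_{mm'}=\|F_{mm'}\|^2$.

Up to a constant, the projected interaction is $\sum_m\varepsilon_m\hat n_m+W$. Here $W$ is the two-body operator (1), and $\varepsilon_m=\varepsilon_{-m}$ is the Hartree–Fock field of the closed shells. In terms of holes it has the same form, with $\varepsilon_m$ replaced by $-\bar\varepsilon_m$, where

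$$\bar\varepsilon_m=\varepsilon_m+\sum_{m'}(2U_{mm'}-K_{mm'}).$$

Below, $c$ and $C$ are positive constants independent of $n$, and $\asymp$ means equality up to such factors.

### C. Splitting of a shell

Density-functional orbitals with larger $|m|$ are observed to lie lower [2,5]. The following formula proves this ordering at first order in every shell.

Let $u,v$ be independent arcsine variables on $[0,1]$, with moments $c_i=\mathbb E u^i=4^{-i}\binom{2i}{i}$. Put $\tau=u(1-v)/2$.

**Lemma 1.** *For $0\le m\le n-2$,*

$$\varepsilon_m-\varepsilon_{m+2}=\frac{m+1}4\,\mathbb E\Big[u^2\big\{2v\,G(v+\tau,\tau)+(1-v)\,G(1-\tau,\tau)\big\}\Big], \tag{2}$$

$$G(\sigma,\tau)=\sum_{i=0}^{q-1}\binom pi\binom{q-1}i\frac{\tau^{2i}\sigma^{n-2-2i}}{i+1}.$$

*The formula for $\bar\varepsilon$ has an extra factor $v$ in the expectation. Both gaps are at least $\frac3{16}(m+1)c_n\ge c(m+1)/\sqrt n$. For fixed $m$, $\sqrt n(\bar\varepsilon_m-\bar\varepsilon_{m+2})\to(m+1)A$, with $A>0$ independent of $m$.*

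*Proof.* Fix the direction of $\boldsymbol\kappa$ and use Cartesian orbitals with $a$ quanta along it. This direction's contribution to the core field is diagonal in $a$. It equals $2D(a)-X(a)$, with

$$D(a)=\int_0^\infty L_aL^2_{n-1}\frac{e^{-y}dy}{\sqrt{\pi y}},\qquad X(a)=\int_0^\infty L_aL^1_{a-1}\frac{e^{-y}dy}{\sqrt{\pi y}},$$

where superscripts are Laguerre parameters. Only core orbitals with the same transverse quantum number, and hence $a'<a$, contribute to $X$. By Parseval's identity, their one-dimensional exchange integrals equal the corresponding direct integrals.

Expand in the polynomials $L_i^{-1/2}$, whose squared norms are $c_i$. This gives

$$D(a)=\sum_i c_ic_{a-i}\frac{(5/2)_{n-1-i}}{(n-1-i)!},\qquad X(a)=\sum_i c_ic_{a-i}\,(2ic_i),$$

with the fraction read as zero at $i=n$. The last factors have second differences $\mathbb E v^{n-1-i}$ and $-\mathbb E(1-v)v^i$. Since $c_ic_{a-i}=\mathbb E\binom ai u^i(1-u)^{a-i}$,

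$$\Delta^2D(a)=\mathbb E\big[u^2v\,(v+2\tau)^av^{n-2-a}\big],\qquad -\Delta^2X(a)=\mathbb E\big[u^2(1-v)(1-2\tau)^a\big]. \tag{3}$$

Including shell $n$ in the core replaces $L^2_{n-1},L^1_{a-1}$ by $L^2_n,L^1_a$. This multiplies both integrands in (3) by $v$.

The probabilities $\rho_m(a)$ of the Cartesian orbitals in orbital $m$ satisfy

$$\sum_a\rho_m(a)s^at^{n-a}=\sum_i\binom pi\binom qi\Big(\frac{s-t}2\Big)^{2i}\Big(\frac{s+t}2\Big)^{n-2i}.$$

Subtracting the expression for $m+2$ leaves $\frac{m+1}4(s-t)^2G(\frac{s+t}2,\frac{s-t}2)$. When this is paired with $2D-X$, the factor $(s-t)^2$ acts as $\Delta^2$, and (3) yields (2). The lower bound follows from $G(v+\tau,\tau)\ge v^{n-2}$.

The inequality $\binom pi\binom{q-1}i\le\binom{n-1}{2i}$ and the binomial theorem give $G\le C/(1+n\tau)$ at both arguments in (2). The exchange term is therefore $O(1/n)$. In the direct term put $v=1-z/n$. Then

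$$G\to e^{-z(1-u/2)}\sum_i\frac{(uz/4)^{2i}}{i!\,(i+1)!},$$

and $\sqrt n$ times the integrand is at most $Cz^{-1/2}/(1+z)$. Dominated convergence gives the limit. ∎

### D. Coulomb integrals in large shells

Here and in Secs. III B and III C, we multiply the inner product and all shell energies by $\sqrt n$.

**Lemma 2.**

(a) *For $d=|m-m'|/2\ge1$,* $\;K_{mm'}\le w_d:=C\,\dfrac{\ln(1+d)}d\sqrt{\dfrac n{n+1-d}}$.

(b) *We have $K_{mm}\le C\ln(2+|m|)$. For $0\le m\le n-2$, $\|F_{mm}-F_{m+2,m+2}\|\le Cn^{1/6}(n-m)^{-1/2}$.*

(c) *As $M\to\infty$, $MK_{M,-M}\to\infty$ uniformly in $n\ge M$.*

*Proof.* (a) Put $\nu=2a+d+1$, $\mu^2=d^2-\frac14$ and $P_a(x)=2\nu x-x^2-\mu^2$. We first show that

$$\ell_a^d(x)^2\le C(1+|P_a(x)|)^{-1/2} \tag{4}$$

uniformly in $a$ and $d\ge1$. Sharper bounds of this type are known for large parameters [12].

The normalized function $f(r)=\sqrt{2r}\,\ell_a^d(r^2)$ solves $f''+Qf=0$, where $Q=P_a(r^2)/r^2=Q_0-(r-\mu/r)^2$ is concave. As a matrix element of a unitary operator, $|\ell_a^d|\le1$. It thus suffices to bound $|Q|f^4$.

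The function $\mathcal E=f'^2+Qf^2$ vanishes at $0$ and $\infty$, and $\mathcal E'=Q'f^2$. It is therefore nonnegative and decreases away from $r_0=\sqrt\mu$. For $r>r_0$ we have $|Q'|\le4\sqrt{Q_0-Q}$. Since $\int Qf^2=\int f'^2\ge0$, Cauchy–Schwarz gives $\mathcal E(r_0)\le4\sqrt{Q_0}$.

Where $Q>0$, the function $\beta=Q'/(2Q^{3/2})$ is decreasing. On the interval $|\beta|\le1$, the function $\Gamma=\mathcal E/\sqrt Q+\beta ff'$ satisfies

$$\Gamma'=\beta'ff',\qquad |ff'|\le\mathcal E/(2\sqrt Q)\le\Gamma .$$

Gronwall's inequality gives $\sqrt Qf^2\le\mathcal E/\sqrt Q\le C$ there.

Let $Q=g^2$ at an end of this interval. By concavity the adjacent turning point is within distance $1/(2g)$. Up to that point $f'^2\le\mathcal E\le Cg$, so $f^2\le C/g$ and $|Q|f^2\le Cg$. Beyond it, $|f|$ and $|f'|$ decrease and $|Q|f^2\le f'^2$, so both bounds persist. Their product proves (4).

Now take $a\le b$ and $\theta=(b+1)/10$. Since $\int(\ell_a^d)^2dx/x=1/d$, the region where $\max(|P_a|,|P_b|)\ge\theta x$ contributes at most $C/(d\sqrt{b+1})$ to $\int F^2x^{-1/2}dx$.

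On the remaining set, $(\sqrt x-\mu/\sqrt x)^2\asymp b+1$ and $(\sqrt x+\mu/\sqrt x)^2\asymp n$. Hence $x\asymp n$ or $x\asymp d^2/n$. The identity $xP'=P+\mu^2-x^2$ gives $|P_a'|,|P_b'|\asymp\sqrt{n(b+1)}$ there. Use $F^2\le C(1+|P_a|)^{-1}+C(1+|P_b|)^{-1}$ and integrate in the variables $P_a$ and $P_b$. The contribution is at most $C\ln(1+d)/(d\sqrt{b+1})$. As $b\ge(n-d)/2$, (a) follows.

(b) For $d=0,1$ we use the classical estimate [13]

$$\sqrt x\,\ell_a^d(x)^2\le C(\nu^{1/3}+|2\nu-x|)^{-1/2}. \tag{5}$$

It extends (4) to $d=0$, with $\mu=0$. For $|m|\le n/2$, applying (4) to both factors gives $K_{mm}\le C$. Otherwise, bounding the factor of lower degree by $1$ gives $K_{mm}\le C\ln(2+n)$. Also,

$$F_{mm}-F_{m+2,m+2}=\sqrt{x/(p+1)}\,\ell_p^1\ell_q^0-\sqrt{x/q}\,\ell_{p+1}^0\ell_{q-1}^1 .$$

In each product, bound the first Laguerre function by (5) and use the normalization of the second. The squared norm is at most $Cn^{1/3}/q$.

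(c) Here $d=M$, $a=b$ and $\nu=n+1$. Let $\varrho$ be the density of $y=d^2/(\nu x)$ under the probability measure $d\,(\ell_a^d)^2dx/x$. Then $MK_{M,-M}\asymp\int y^{1/2}\varrho^2dy$. For $1\le i<d$, the Kramers relation for the radial equation gives the moments $Y_i$ of $\varrho$:

$$i(1-i^2/d^2)Y_i=(2i-1)Y_{i-1}-(i-1)(d/\nu)^2Y_{i-2}.$$

Take any sequence with $d\to\infty$ and $(d/\nu)^2\to1-\epsilon^2$, $\epsilon\in[0,1]$. The limit is Legendre's recurrence for the moments of $1+\epsilon\cos\vartheta$, with $\vartheta$ uniform. Thus $\varrho$ converges weakly to an arcsine law or a point mass. Neither has a square-integrable density near $y=1+\epsilon$, so $\int y^{1/2}\varrho^2$ cannot stay bounded. ∎

By Cauchy–Schwarz, $|V_{1234}|\le w_d$ for transfer $d\ge1$. Summation gives, for $D\ge1$,

$$\sum_{d\le D}w_d\le C\ln^2(2+D),\qquad \sum_{d\ge D}w_d^2\le C\,\frac{\ln^3(2+D)}D. \tag{6}$$

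## III. RESULTS

### A. Ground and excited states of small dots

**Theorem 1.** *At high density Hund's first rule holds for $N\le14$. It fails for $N=15$, where $S=\frac12$.*

*Proof.* For $k\le1$ or $h=1$ only one spin is possible, and Lemma 1 orders the levels. The remaining cases are $N=4,8,9,10,14,15$. For $N=4$, the sectors $(|L|,S)=(0,1),(2,0),(0,0)$ have energies $U_{11}-K_{1,-1}$, $U_{11}$ and $U_{11}+K_{1,-1}$.

The parameters in Table I follow from (2) and the moments $\langle e^{-x},x^ie^{-x}\rangle=(2i-1)!!/4^i$.

**TABLE I.** Exact shell parameters.

| $n$ | Unit | Level splittings | Direct integrals | Exchange integrals |
|---|---|---|---|---|
| 2 | $2^{-10}$ | $\varepsilon_0-\varepsilon_2=144$, $\bar\varepsilon_0-\bar\varepsilon_2=84$ | $U_{22}=585$, $U_{20}=546$, $U_{00}=612$ | $K_{20}=114$, $K_{2,-2}=105$ |
| 3 | $2^{-14}$ | $\varepsilon_1-\varepsilon_3=3680$ | $U_{33}=8267$, $U_{31}=7569$, $U_{11}=8131$ | $K_{31}=1401$, $K_{3,-1}=945$, $K_{3,-3}=1155$, $K_{1,-1}=2043$ |

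We measure orbital energies from the lowest particle level, or the lowest hole level for $N=10$. Write $[a,b;t]$ for the symmetric $2\times2$ matrix with diagonal $a,b$ and off-diagonal modulus $t$.

For $n=2$ only four sectors contain more than one level. The $(0,0)$ blocks for $N=8$ and $N=10$ are $[690,900;114\sqrt2]$ and $[612,858;114\sqrt2]$. For $N=9$ the $(2,\frac12)$ block is $[1650,1878;114]$, and the $(0,\frac12)$ levels are $1821\pm9$. Table II lists the results.

**TABLE II.** Lowest first-order energy in each sector $(|L|,S)$, in units of $2^{-10}$ and in increasing order.

| $N=8$ | $N=9$ | $N=10$ |
|---|---|---|
| $(0,1)$: $480$ | $(0,\frac32)$: $1488$ | $(2,1)$: $516$ |
| $(2,1)$: $576$ | $(2,\frac12)$: $1764-114\sqrt2$ | $(0,0)$: $735-\sqrt{41121}\approx532.2$ |
| $(4,0)$: $585$ | $(4,\frac12)$: $1707$ | $(0,1)$: $648$ |
| $(0,0)$: $795-\sqrt{37017}$ | $(0,\frac12)$: $1812$ | $(2,0)$: $744$ |
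| $(2,0)$: $804$ | | $(4,0)$: $753$ |

For $n=3$, subtract $U_{33}$ for each pair. At $N=14$ the triplet on $m=\pm3$ has energy $-1155$. The one-dimensional sectors have energies $0$, $2982\pm1401$ and $2037$. The remaining singlet blocks are $[1155,9267;2346]$ and $[3927,7224;t]$ with $t^2\le2\cdot1401\cdot2043$. Both are positive definite, so the ground state is $(0,1)$.

At $N=15$ the quartets occupy $\{3,1,-3\}$, $\{3,1,-1\}$ or their mirror images. Their energies are $-1217$ and $1439$. The determinants $|3{\uparrow},-3{\uparrow},3{\downarrow}\rangle$ and $|3{\uparrow},-1{\uparrow},1{\downarrow}\rangle$ give the matrix $[-1155,4883;1401]$. Its lower eigenvalue is

$$1864-\sqrt{3019^2+1401^2}<-1464 .$$

By the variational principle, a doublet lies below every quartet. ∎

All levels in the corrected DMC table of Ref. [2] appear in the order found here. The small singlet–triplet gap at $N=10$ is also present at first order. At $N=15$ the leading doublet determinant alone lies above the quartet, and configuration mixing reverses the order.

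### B. Ground states of large dots

**Theorem 2.** *There is an absolute constant $h_0$ with the following property. Let $h\ge h_0$ and $M=n-2\lfloor k/4\rfloor$. At high density the ground state has*

$$(|L|,S)=(0,0),\quad (M,\tfrac12),\quad (0,1),\quad (M,\tfrac12)\qquad\text{for } k\equiv0,1,2,3 \pmod 4 .$$

This covers all but $O(\sqrt X)$ of the electron numbers $N\le X$. Since $S\le h/2$ in the other cases, the high-density spin is bounded uniformly in $N$. Hund's rule would give spins of order $\sqrt N$.

*Proof.* Let $r=k\bmod4$. Then $h=2M+2-r$, so we may assume $M$ is large. Take as vacuum the determinant with all orbitals $|m|>M$ filled. Call the four spin orbitals with $|m|=M$ *active*.

*Step 1: one-body energies.* Normal ordering produces the levels

$$\eta_m=\varepsilon_m+\sum_{|m'|>M}(2U_{mm'}-K_{mm'})=\bar\varepsilon_m-\sum_{|m'|\le M}(2U_{mm'}-K_{mm'}).$$

Use the first form if $M\ge n/2$ and the second otherwise. The sum then has $\min(n-M,M+1)$ terms, and is empty if $M=n$. For $M<n$, Lemma 2(b) gives

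$$\|F_{mm}-F_{MM}\|\le Cn^{1/6}(n-M)^{-1/2}\big||m|-M\big| .$$

The direct terms therefore change $\eta_M-\eta_m$ by at most $CMn^{-1/3}\sqrt{\ln n}\,\big||m|-M\big|$. The exchange terms are $O(\sqrt M)$, by (6) and Cauchy–Schwarz. Both are $o(|m^2-M^2|)$, so Lemma 1 gives

$$\frac{\eta_M-\eta_m}{m^2-M^2}\ge c\qquad(|m|\ne M).$$

At fixed $k$ the shell Hamiltonian is thus a constant plus $T+W'$. Here $T=\sum_\alpha|\eta_{m_\alpha}-\eta_M|\,b_\alpha^\dagger b_\alpha$ counts quasiparticle energies, and $W'$ is the normal-ordered interaction.

Put $t_\alpha=1+\frac12\big||m_\alpha|-M\big|$ and $\omega_\alpha=t_\alpha(M+t_\alpha)$. Let $\mathcal N$ be the quasiparticle number. At most eight modes share a value of $t$, so

$$\sum_\alpha\omega_\alpha b_\alpha^\dagger b_\alpha+(\mathcal N+1)^3\le C(M+T). \tag{7}$$

*Step 2: the interaction is relatively small.* In each term of $W'$ choose a *leading* mode $\alpha$ with the largest $t$. Call the term *soft* if its transfer satisfies $d<t_\alpha/2$, and *hard* otherwise.

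In a soft term, $\alpha$ and its scattering partner are both particle modes or both hole modes. The term therefore annihilates a quasiparticle $\beta$ with $t_\beta>t_\alpha/2>d$. Given $\beta$ and $d$, there are $O(t_\beta)$ such terms. By (6) and Lemma 2(b), the absolute column sums in the occupation basis are at most

$$C\sum_{\beta\ \mathrm{occupied}}t_\beta\ln^2(M+t_\beta).$$

The soft part is Hermitian, so its quadratic form is bounded by $CM^{-1}\ln^2M\,(M+T)$.

Let $s_\alpha$ be the sum of $V_{1234}^2$ over the hard terms led by $\alpha$. By (6),

$$s_\alpha\le Ct_\alpha\sum_{d\ge t_\alpha/2}w_d^2\le C\ln^3(2+t_\alpha),\qquad \sum_\alpha\frac{s_\alpha}{\omega_\alpha}\le C\,\frac{\ln^4M}M. \tag{8}$$

These terms have the form $b_\alpha^\dagger B_\alpha$ or its adjoint, with $B_\alpha$ a normal-ordered cubic. Cauchy–Schwarz gives $\|B_\alpha\psi\|\le C\sqrt{s_\alpha}\,\|(\mathcal N+1)^{3/2}\psi\|$. Sum over $\alpha$, use (7) and (8), and add the soft part. The result is

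$$\pm W'\le\gamma(M+T),\qquad \gamma=CM^{-1/2}\ln^2M. \tag{9}$$

*Step 3: second order is almost a constant.* Let $\Pi$ project on $\ker T$, which consists of $r$ electrons in the active modes. On its complement $T\ge cM$. Put $R=T^{-1/2}(1-\Pi)W'\Pi$.

Soft terms that act on $\ker T$ have $d=0$ and are diagonal, so only hard terms enter $R$. Each of these creates its leading mode $\alpha$, at a cost of at least $c\,\omega_\alpha$. Boundedly many terms link a given initial and final state. Hence (8) gives $\|R\|^2\le CM^{-1}\ln^4M$.

Write $R=R_0+R_1$, where $R_0$ contains the terms with no active mode. It creates four inactive quasiparticles, while $R_1$ creates at most three. Their ranges are thus orthogonal, and $R_0^\dagger R_0$ is a multiple of $\Pi$.

A term of $R_1$ is fixed, up to boundedly many choices, by $d$ and by one value $t\le2d$ in the pair opposite an active mode. By (6),

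$$\|R_1\|^2\le C\sum_dw_d^2\sum_{t\le2d}\frac1{Mt}\le\frac CM .$$

*Step 4: the lowest levels.* Lemma 2 gives $\|\Pi W'\Pi\|\le C\ln M$. For $|z|\le C\ln M$, (9) shows that $T+W'-z$, compressed to the complement of $\ker T$, equals $T^{1/2}(1+O(\gamma))T^{1/2}$. The Schur complement is then

$$\Pi W'\Pi-z-R^\dagger R+O(\gamma\|R\|^2)=\Pi W'\Pi-z-\|R_0\|^2+O(1/M).$$

In every sector that meets $\ker T$, the lowest energy is therefore that of $\Pi W'\Pi$, up to a common constant and an error $O(1/M)$. All other sectors lie at least $cM$ higher.

This settles $r=0,1,3$. For $r=2$ the sectors $(0,1),(2M,0),(0,0)$ have energies $U_{MM}-K_{M,-M}$, $U_{MM}$ and $U_{MM}+K_{M,-M}$. By Lemma 2(c), their spacing exceeds the error once $M$ is large. ∎

### C. Hund's first rule

**Theorem 3.** *There is an $n_0$ such that, for $n\ge n_0$ and at high density:*

(i) *Hund's first rule holds if $k\le2$, if $h=1$, or if $h=2$ and $n$ is odd. In the last case $L=0$.*

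(ii) *It fails in all other cases, except possibly when $h=3$ and $n$ is even.*

*Proof.* Theorem 2 covers $h\ge h_0$, and $h=1$ is trivial. It remains to treat each fixed $h\ge2$ as $n\to\infty$ with fixed parity.

*Step 1: reduction to a ring.* Identify the hole orbital $m$ with $e^{im\varphi/2}$. These functions are periodic for even $n$ and antiperiodic for odd $n$. For fixed $m,m'$, the Bessel limit of the Laguerre functions gives $F_{mm'}(z^2/2n)\to J_d(z)^2$. By (4), dominated convergence applies on $x\le n$, and $x>n$ contributes $O(n^{-1}\ln n)$. With Lemma 1, the matrix elements converge, up to an additive constant, to those of

$$H_{\rm ring}=-A\sum_{i=1}^h\partial_i^2+\sum_{i<j}\mathcal V(\varphi_i-\varphi_j),\qquad \mathcal V(\varphi)=\frac2{\sqrt\pi}\sum_{d\in\mathbb Z}e^{id\varphi}\int_0^\infty J_d(z)^4dz .$$

By (6), $\mathcal V$ is square integrable.

Young's inequality, (6) and Lemma 2(b) give $\|W\psi\|\le C_h\|(1+\sum m_i^2)^{1/3}\psi\|$ uniformly in $n$. The hole energies are at least $cm^2-C$. A sequence of minimizers therefore has bounded $\langle\sum m_i^2\rangle$ and is precompact in the norm that controls $W$. Fatou's lemma bounds the limiting energy from below, and finitely supported trial states bound it from above. The lowest energy in any prescribed set of sectors thus converges to its ring value. It suffices to prove strict inequalities on the ring.

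*Step 2: failure when $h\ge4$ or $n+h$ is even.* Let $\chi\ge0$ minimize $H_{\rm ring}$ among symmetric periodic functions that vanish at coincidences, and let $E_D$ be its energy. It is unique up to normalization, and hence rotation invariant.

The smallest allowed modulus of the total momentum is $\Lambda=0$ for even $nh$, and $\Lambda=\frac12$ otherwise. Separate the center of mass of a fully polarized state and take its modulus. This shows that its energy is at least $E_D+A\Lambda^2/h$.

On the cell $\varphi_1<\dots<\varphi_h<\varphi_1+2\pi$, set

$$\Psi=\chi\,e^{i\Lambda\sum_j\varphi_j/h}\,\xi ,$$

with $\xi$ a spin vector. This extends to an antisymmetric state with the required boundary condition if $\xi$ is an eigenvector of the cyclic spin shift with eigenvalue

$$\zeta=(-1)^{n+h-1}e^{2\pi i\Lambda/h}.$$

Note that $\zeta^h=1$. If $n+h$ is even, then $\zeta\ne1$, and a spin wave with one reversed spin supplies such a $\xi$ with $S<h/2$. If $n+h$ is odd, then $\zeta=1$. For $h\ge4$, the configurations with two reversed spins form $\lfloor h/2\rfloor\ge2$ cyclic orbits. Only one combination of the orbit sums has maximal spin, so again we can choose $S<h/2$.

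The state $\Psi$ has energy exactly $E_D+A\Lambda^2/h$. Suppose it were an eigenfunction. Since $S<h/2$, the vector $\xi$ has a component that is odd under some transposition $(i,i+1)$. The corresponding spatial component is even across the face $\varphi_i=\varphi_{i+1}$. Then $\chi$ would solve the Schrödinger equation across a face on which it vanishes. This is impossible, because Harnack's inequality makes nonzero nonnegative solutions strictly positive for Kato-class potentials such as ours [14].

Some state with $S<h/2$ therefore lies strictly below every fully polarized state. This proves (ii).

*Step 3: two holes with $n$ odd.* Use the expansion $J_0(\kappa\cos\vartheta)=\sum_d(-1)^dJ_d(\kappa/2)^2e^{2id\vartheta}$ in the Fourier integral for $1/r$. A cutoff $e^{-\epsilon\kappa}$ justifies the interchange and is removed by monotone convergence. We find that $\mathcal V(\varphi)$ is a positive multiple of

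$$\mathbb E\,\big(X^2+Y^2-2XY\cos\tfrac\varphi2\big)^{-1/2},$$

where $X,Y$ are independent arcsine variables on $[-1,1]$. Averaging over the sign of $X$ and using convexity shows that $\mathcal V$ is strictly decreasing on $(0,\pi)$.

At total momentum $\Lambda\in\mathbb Z$, the energy is $A\Lambda^2/2$ plus an eigenvalue of $-2A\partial^2+\mathcal V$ on $(0,\pi)$. Write D and N for Dirichlet and Neumann conditions, listed at $0$ and then at $\pi$. Triplets have DN for even $\Lambda$ and DD for odd $\Lambda$. Singlets have ND and NN, respectively. It suffices to prove

$$E_{\rm DN}<E_{\rm ND},\qquad E_{\rm DN}<E_{\rm NN}+A/2 .$$

The increasing rearrangement of the ND ground state vanishes at $0$. It has no greater kinetic energy and strictly smaller potential energy, which gives the first inequality.

By the same rearrangement, the NN ground state $\psi$ is nondecreasing, and it is not constant. Hence $\int_0^\pi\psi^2\cos\varphi\,d\varphi<0$. The trial function $\psi\sin(\varphi/2)$ gives

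$$E_{\rm DN}\le E_{\rm NN}+\frac A2\,\frac{\int\psi^2\cos^2(\varphi/2)}{\int\psi^2\sin^2(\varphi/2)}<E_{\rm NN}+\frac A2 .$$

The ground state is the triplet with $\Lambda=0$, that is, $L=0$. ∎

## IV. CONCLUSIONS

At high density, Hund's first rule holds in the circular parabolic dot for $N\le14$ and fails at $N=15$. For almost all $N$ the orbitals fill in order of decreasing $|m|$, and spins align only within the last pair $\pm M$. The ground-state spin stays bounded as $N$ grows. Nearly full shells behave as interacting rings, with a boundary condition set by the parity of the shell.

The constants $h_0$ and $n_0$ have not been evaluated, and the case of three holes in an even shell remains undecided for large $n$. The theorems concern $\lambda<\lambda_0(N)$, so they neither certify nor contradict the DMC results at finite coupling [2,3]. If the $N=15$ quartet implied by Ref. [3] is the true ground state at the densities studied there, Theorem 1 requires a spin transition at higher density.

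## References

[1] S. Tarucha, D. G. Austing, T. Honda, R. J. van der Hage and L. P. Kouwenhoven, Phys. Rev. Lett. **77**, 3613 (1996).

[2] F. Pederiva, C. J. Umrigar and E. Lipparini, Phys. Rev. B **62**, 8120 (2000); erratum, **68**, 089901 (2003).

[3] A. Ghosal, A. D. Güçlü, C. J. Umrigar, D. Ullmo and H. U. Baranger, Phys. Rev. B **76**, 085341 (2007).

[4] M. Koskinen, M. Manninen and S. M. Reimann, Phys. Rev. Lett. **79**, 1389 (1997).

[5] K. Hirose and N. S. Wingreen, Phys. Rev. B **59**, 4604 (1999).

[6] C. Yannouleas and U. Landman, Phys. Rev. Lett. **82**, 5325 (1999); C. Sloggett and O. P. Sushkov, Phys. Rev. B **71**, 235326 (2005).

[7] A. Wojs and P. Hawrylak, Phys. Rev. B **53**, 10841 (1996).

[8] G. Friesecke and B. D. Goddard, SIAM J. Math. Anal. **41**, 631 (2009).

[9] P. Le Doussal, N. R. Smith and N. Argaman, arXiv:2311.09013.

[10] E. H. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962); M. Aizenman and E. H. Lieb, Phys. Rev. Lett. **65**, 1470 (1990).

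[11] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. VII, §4.

[12] I. Krasikov and A. Zarkh, J. Approx. Theory **162**, 2021 (2010).

[13] R. Askey and S. Wainger, Amer. J. Math. **87**, 695 (1965); S. Thangavelu, *Lectures on Hermite and Laguerre Expansions* (Princeton, 1993), Lemma 1.5.3.

[14] M. Aizenman and B. Simon, Comm. Pure Appl. Math. **35**, 209 (1982).
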